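\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\vv}{\mathsf{v}}
\newcommand{\ee}{\mathsf{e}}

\title[A short proof of the deterministic lemma]{A short proof of the deterministic lemma for the Kohayakawa--Kreuter conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kohayakawa--Kreuter conjecture locates the threshold for asymmetric Ramsey properties of the random graph $G_{n,p}$. Christoph, Martinsson, Steiner, and Wigderson settled it by proving a deterministic statement: if $m_2(H_1)>m_2(H_2)>1$, then every graph that is Ramsey for $(H_1,H_2)$ has maximal density greater than $m_2(H_1,H_2)$. We give a short, self-contained proof of their theorem. It consists of a greedy vertex partition, a standard edge exchange, and one count.
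\end{abstract}

\maketitle

\section{Introduction}

How much of the structure of a sparse graph can be destroyed by deleting the edges of one forest? If sparsity is measured by an integer, such as the arboricity, then questions of this kind belong to matroid theory and tend to have clean answers \cite{Edmonds,NW}. Ramsey theory for random graphs raises the same question for densities that need not be integers, and there the known arguments are considerably longer.

This paper shows that little work is needed when the aim is to destroy all copies of a \emph{single} graph, which is all that the Kohayakawa--Kreuter conjecture requires. We begin by recalling that conjecture.

\subsection{Ramsey properties of random graphs}
All graphs are finite and simple. We write $\vv(G)$ and $\ee(G)$ for the numbers of vertices and edges of $G$, and $\ee_G(U)$ for the number of edges inside a vertex set $U$. We call $G$ \emph{Ramsey} for $(H_1,\dots,H_r)$ if, however its edges are colored with $1,\dots,r$, there is an $i$ such that the edges of color $i$ contain a copy of $H_i$. Three densities govern this property in $G_{n,p}$:
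\begin{gather*}
m(G)\coloneqq\max_{J\subseteq G,\ \vv(J)\ge1}\frac{\ee(J)}{\vv(J)},\qquad
m_2(H)\coloneqq\max_{J\subseteq H,\ \vv(J)\ge3}\frac{\ee(J)-1}{\vv(J)-2},\\
m_2(H_1,H_2)\coloneqq\max_{J\subseteq H_1,\ \vv(J)\ge2}\frac{\ee(J)}{\vv(J)-2+1/m_2(H_2)}.
\end{gather*}
(If $\ee(H)\le1$, one sets $m_2(H)=\ee(H)/2$.) R\"odl and Ruci\'nski \cite{RR} showed that the threshold is $n^{-1/m_2(H)}$ when all the $H_i$ equal one graph $H$ containing a cycle. Kohayakawa and Kreuter \cite{KK} proposed the following extension.

\begin{conjecture}[Kohayakawa--Kreuter]\label{conj:KK}
If $r\ge 2$, $m_2(H_1)\ge\dots\ge m_2(H_r)$ and $m_2(H_2)>1$, then for some constants $C>c>0$,
\[
\lim_{n\to\infty}\Pr\bigl(G_{n,p}\text{ is Ramsey for }(H_1,\dots,H_r)\bigr)=
\begin{cases}
1&\text{if }p\ge Cn^{-1/m_2(H_1,H_2)},\\
0&\text{if }p\le cn^{-1/m_2(H_1,H_2)}.
\end{cases}
\]
\end{conjecture}

The statement for large $p$ is due to Mousset, Nenadov, and Samotij \cite{MNS}. For small $p$, Kuperwasser and Samotij \cite{KS} treated the case $m_2(H_1)=m_2(H_2)$. In the remaining case, Bowtell, Hancock, and Hyde \cite{BHH} and Kuperwasser, Samotij, and Wigderson \cite{KSW} showed independently that the only possible obstruction is a fixed Ramsey graph of low density. These works combine to give the following reduction.

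\begin{theorem}[\cite{BHH,KS,KSW,MNS}]\label{thm:reduction}
Conjecture~\ref{conj:KK} holds provided that, whenever $m_2(H_1)>m_2(H_2)>1$, no graph $G$ with $m(G)\le m_2(H_1,H_2)$ is Ramsey for $(H_1,H_2)$.
\end{theorem}

\subsection{Our results}
We give a new proof of the main theorem of Christoph, Martinsson, Steiner, and Wigderson \cite{CMSW}. This theorem, known as the \emph{deterministic lemma}, supplies the hypothesis of Theorem~\ref{thm:reduction} and so establishes Conjecture~\ref{conj:KK}.

\begin{theorem}[Christoph--Martinsson--Steiner--Wigderson]\label{thm:main}
If $m_2(H_1)>m_2(H_2)>1$, then every graph $G$ that is Ramsey for $(H_1,H_2)$ satisfies $m(G)>m_2(H_1,H_2)$.
\end{theorem}

The second color class in our colorings is always a forest. For $F\subseteq G$, let $G-F$ be the graph obtained from $G$ by deleting the edges of $F$.

\begin{theorem}\label{thm:forest}
If $m_2(H)>1$ and $m(G)<m_2(H)$, then there is a forest $F\subseteq G$ such that $G-F$ contains no copy of $H$.
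\end{theorem}

For integers $k,\ell$ with $0\le\ell<2k$, a graph $R$ is \emph{$(k,\ell)$-sparse} if $\ee_R(U)\le k|U|-\ell$ for every set $U$ of at least two vertices. For instance, the $(1,1)$-sparse graphs are the forests. We derive Theorem~\ref{thm:forest} from the next result, which is a slightly weaker form of a theorem of Yancey \cite[Theorem~2.8]{Yancey}. We prove it from scratch.

\begin{theorem}[Yancey]\label{thm:sparse}
Let $k,\ell$ be integers with $0\le\ell<2k$. If
\[
m(G)<k+1-\frac{\ell}{2k+2},
\]
then there is a forest $F\subseteq G$ such that $G-F$ is $(k,\ell)$-sparse.
\end{theorem}

We know of two earlier proofs of Theorem~\ref{thm:main}. The original one \cite{CMSW} distinguishes several types of $H_2$ and relies on two decomposition theorems. These are proved by optimizing a fractional orientation of $G$ and analyzing, in many cases, how a dense set meets the strong components of an associated digraph.

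The second, which is the closest to ours, is due to Yancey \cite{Yancey}. He confirmed a conjecture from \cite{KSW} that is stronger than Theorem~\ref{thm:forest}: some forest $F\subseteq G$ satisfies $m_2(G-F)\le m(G)$. The idea of rounding a real density to integer parameters $(k,\ell)$ appears in his paper, and matroids had been used for integer $m(G)$ in \cite[Appendix~B]{KSW}. Yancey's proof has two stages. The first obtains his version of Theorem~\ref{thm:sparse} from the matroid union theorem, with separate arguments for $\ell\le k$ and $\ell>k$. The second repairs the resulting decomposition by further edge swaps, with separate arguments for densities below $2$ and at least $2$.

Our proof shortens the first stage and removes the second. Theorem~\ref{thm:sparse} comes from a single count, valid for all $\ell$, which compares the two parts of a decomposition within each tight set. No repair is needed because of a dichotomy: either Theorem~\ref{thm:sparse} already excludes $H$, or $H$ contains a clique so large that a greedy vertex partition excludes it. The count and the dichotomy are our contribution. The remaining ingredients are standard, and we prove and credit them where they occur.

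Section~\ref{sec:overview} deduces Theorems~\ref{thm:main} and~\ref{thm:forest} from Theorem~\ref{thm:sparse}. Section~\ref{sec:setup} contains two lemmas on sparse graphs, which we use in Section~\ref{sec:sparse} to prove Theorem~\ref{thm:sparse}. Section~\ref{sec:conclusion} discusses the limits of the method.

\section{Proof overview}\label{sec:overview}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:forest} assuming Theorem \ref{thm:sparse}}
The greedy partition is the classical bound on vertex arboricity of Chartrand and Kronk \cite{CK}. The corresponding case of Theorem~\ref{thm:main}, in which $H_1$ has large chromatic number, is in \cite[Theorem~1.7(c)]{KSW}.

\begin{lemma}\label{lem:greedy}
Let $q$ be a positive integer. If $m(G)<q$, then there is a forest $F\subseteq G$ such that $G-F$ is $q$-partite.
\end{lemma}

\begin{proof}
We show by induction on $\vv(G)$ that $V(G)$ can be partitioned into $q$ possibly empty sets, each inducing a forest. The union of these forests is then the required $F$. The average degree of $G$ is less than $2q$, so some vertex $x$ has fewer than $2q$ neighbors. Partition the other vertices by induction, and add $x$ to a part containing at most one of its neighbors.
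\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Write $\mu=m_2(H)$, and let $k\ge1$ be the integer with $k<\mu\le k+1$. After replacing $H$ by a subgraph attaining the maximum in the definition of $m_2(H)$, we may assume that $H$ has $v\ge3$ vertices and exactly $\mu(v-2)+1$ edges.

\medskip\noindent\textbf{Case 1: $v<2\mu$.}
The number of non-adjacent pairs of vertices in $H$ is
\[
\binom v2-\mu(v-2)-1=(v-2)\left(\frac{v+1}2-\mu\right)<\frac v2-1.
\]
Since this number is non-negative, we have $v+1\ge2\mu>2k$, and so $v\ge2k$. Deleting one vertex from each non-adjacent pair leaves a clique with more than $\frac v2+1\ge k+1$ vertices. Hence no $(k+1)$-partite graph contains $H$. As $m(G)<k+1$, Lemma~\ref{lem:greedy} provides the forest.

\medskip\noindent\textbf{Case 2: $v\ge2\mu$.}
Let $\ell=\max\{0,\,kv-\mu(v-2)\}$. This is an integer because $\mu(v-2)=\ee(H)-1$, and it is less than $2k$ because $\mu>k$. Moreover,
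\[
kv-\mu(v-2)=2\mu-(\mu-k)v\le2\mu(k+1-\mu)\le(2k+2)(k+1-\mu).
\]
The right-hand side is non-negative, so it is an upper bound on $\ell$. Thus $m(G)<\mu\le k+1-\frac{\ell}{2k+2}$, and Theorem~\ref{thm:sparse} gives a forest $F$ such that $G-F$ is $(k,\ell)$-sparse. Any $v$ vertices of $G-F$ span at most $kv-\ell\le\mu(v-2)<\ee(H)$ edges, so $G-F$ contains no copy of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu=m_2(H_1)$. As $\mu>m_2(H_2)$, every $J\subseteq H_1$ with $\vv(J)\ge2$ satisfies
\[
\ee(J)\le\mu(\vv(J)-2)+1<\mu\bigl(\vv(J)-2+1/m_2(H_2)\bigr).
\]
Therefore $m_2(H_1,H_2)<\mu$. If $m(G)\le m_2(H_1,H_2)$, then Theorem~\ref{thm:forest} yields a forest $F$ such that $G-F$ contains no copy of $H_1$. Since $m_2(H_2)>1$, the graph $H_2$ has a cycle, so $F$ contains no copy of $H_2$. Giving color $1$ to $G-F$ and color $2$ to $F$ shows that $G$ is not Ramsey for $(H_1,H_2)$.
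\end{proof}

\subsection{Strategy for Theorem \ref{thm:sparse}}
A minimal counterexample $G$ consists of a forest $F$, a $(k,\ell)$-sparse graph $R$, and one leftover edge $e$. By exchanging edges, we can make any other edge the leftover one. This forces $F$ to be a spanning tree, and it forces every edge of $G$ into a set on which the sparsity bound for $R$ is attained. Within each such set, $R$ has at least $k-\frac{\ell}{2k+2}$ times as many edges as $F+e$. Since $F+e$ has $\vv(G)$ edges in all, $G$ is too dense.

\section{Setup and general lemmas}\label{sec:setup}

Throughout this section, $k,\ell$ are integers with $0\le\ell<2k$, and \emph{sparse} means $(k,\ell)$-sparse. We regard edges as two-element vertex sets. A vertex set $U$ is \emph{tight} for a sparse graph $R$ if $|U|\ge2$ and $\ee_R(U)=k|U|-\ell$. We say that $R$ \emph{covers} a pair of vertices if some tight set contains that pair. Because $k$ and $\ell$ are integers, for a non-edge $e$ of $R$, the graph $R+e$ is sparse if and only if $R$ does not cover $e$.

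The two lemmas below are the usual facts behind Lor\'ea's theorem \cite{Lorea} that sparse graphs form a matroid; compare Lee and Streinu \cite[Section~2]{LS}.

\begin{lemma}\label{lem:tight}
If $U$ and $W$ are tight for a sparse graph $R$ and $|U\cap W|\ge2$, then $U\cup W$ and $U\cap W$ are tight for $R$.
\end{lemma}

\begin{proof}
We have
\[
\ee_R(U\cup W)+\ee_R(U\cap W)\ge\ee_R(U)+\ee_R(W)=(k|U\cup W|-\ell)+(k|U\cap W|-\ell),
\]
so the sparsity bounds for $U\cup W$ and $U\cap W$ both hold with equality.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $R$ and $R'$ be sparse graphs on the same vertex set, and suppose that $R$ covers an edge $e\in E(R')\setminus E(R)$. Then there is an edge $g\in E(R)\setminus E(R')$ such that $R+e-g$ is sparse and covers only pairs that $R$ covers.
\end{lemma}

\begin{proof}
Let $T$ be the intersection of all sets that are tight for $R$ and contain $e$. By Lemma~\ref{lem:tight}, $T$ is tight for $R$. Thus $R+e$ has more than $k|T|-\ell$ edges inside $T$, and one of them, say $g$, is not an edge of $R'$. In particular $g\ne e$. Put $S=R+e-g$. Every set that is tight for $R$ and contains $e$ also contains $g$, so $S$ is sparse and $T$ is tight for $S$.

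It remains to check that every set $U$ that is tight for $S$ lies in a set that is tight for $R$. If $e\not\subseteq U$, then $\ee_R(U)\ge\ee_S(U)$, so $U$ itself is tight for $R$. If $e\subseteq U$, then $U\cup T$ is tight for $S$ by Lemma~\ref{lem:tight}. This set contains both $e$ and $g$, so it is tight for $R$ as well.
\end{proof}

\section{Proof of Theorem \ref{thm:sparse}}\label{sec:sparse}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
A \emph{split} of a graph is a pair $(F,R)$ of spanning subgraphs that partition its edges, where $F$ is a forest and $R$ is $(k,\ell)$-sparse. The words \emph{tight} and \emph{covers} refer to the parameters $(1,1)$ when applied to $F$, and to $(k,\ell)$ when applied to $R$.

Suppose that the theorem fails. Its hypothesis passes to subgraphs, so there is a counterexample $G$ all of whose proper subgraphs have splits. Since $\ell\ge0$, a vertex-disjoint union of $(k,\ell)$-sparse graphs is $(k,\ell)$-sparse. Hence $G$ is connected. The following claim is a form of the exchange argument underlying Edmonds' matroid partition theorem \cite{Edmonds}.

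\begin{claim}\label{clm:cover}
If $e\in E(G)$ and $(F,R)$ is a split of $G-e$, then each of $F$ and $R$ covers every edge of $G$.
\end{claim}

\begin{proof}
Fix an edge $e'$ of $G$ and a split $(F',R')$ of $G-e'$. Suppose that for some edge $e$ and some split $(F,R)$ of $G-e$, at least one of $F$ and $R$ fails to cover $e'$. Choose such $e,F,R$ so as to minimize
\[
|E(F)\setminus E(F')|+|E(R)\setminus E(R')|.
\]
Both $F$ and $R$ cover $e$, since otherwise adding $e$ to one of them would give a split of $G$. Hence $e\ne e'$, and so $e$ is an edge of $R'$ or of $F'$.

If $e\in E(R')$, take the edge $g$ given by Lemma~\ref{lem:exchange}. Then $(F,R+e-g)$ is a split of $G-g$, one of its parts still fails to cover $e'$, and the displayed quantity has decreased by one. This contradicts our choice. If $e\in E(F')$, apply Lemma~\ref{lem:exchange} to $F$ and $F'$ with parameters $(1,1)$. The split $(F+e-g,R)$ then gives the same contradiction.
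\end{proof}

Now fix an edge $e$ of $G$ and a split $(F,R)$ of $G-e$, and let $P=F+e$. A tight set of a forest induces a tree, so by Claim~\ref{clm:cover} the ends of every edge of $G$ are joined by a path in $F$. As $G$ is connected, $F$ is a spanning tree. Consequently $\ee(P)=\vv(G)$, and $\ee_P(U)\le|U|$ for every vertex set $U$.

Put $d=k-\frac{\ell}{2k+2}$, so that $0<d\le k$. We show that every set $U$ that is tight for $R$ satisfies
\begin{equation}\label{eq:ratio}
\ee_R(U)\ge d\cdot\ee_P(U).
\end{equation}
Let $n=|U|$. If $n\ge2k+2$, then $\ee_R(U)=kn-\ell\ge dn\ge d\cdot\ee_P(U)$. If $2\le n\le2k+1$, we use that $\ee_R(U)=kn-\ell\ge k(n-2)+1$. Since $P$ and $R$ are edge-disjoint subgraphs of a simple graph,
\[
\ee_P(U)\le\binom n2-k(n-2)-1=(n-2)\left(\frac{n+1}2-k\right)\le n-2.
\]
Thus $\ee_R(U)\ge k\cdot\ee_P(U)$, and \eqref{eq:ratio} holds in this case too.

By Claim~\ref{clm:cover}, every edge of $G$ lies in an inclusion-maximal tight set of $R$, and by Lemma~\ref{lem:tight} it lies in only one. Summing \eqref{eq:ratio} over these sets gives $\ee(R)\ge d\cdot\ee(P)$. Therefore
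\[
\ee(G)=\ee(R)+\ee(P)\ge(d+1)\,\ee(P)=(d+1)\,\vv(G),
\]
contrary to the hypothesis $m(G)<d+1$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The bound in Theorem~\ref{thm:sparse} is best possible when $k<\ell<2k$. In this range there is a graph $G$ with $n=2k+2$ vertices and $(k+1)n-\ell$ edges. Its subgraphs on fewer vertices have density at most $k$, so $m(G)=k+1-\frac{\ell}{2k+2}$. However, a forest and a $(k,\ell)$-sparse graph on $n$ vertices have at most $(k+1)n-\ell-1$ edges together.

Some argument other than $(k,\ell)$-sparsity is needed in Theorem~\ref{thm:forest}. Let $H=K_3$, and let $G$ be $K_5$ with one edge removed, so that $m(G)=\frac95<2=m_2(H)$. The only parameters for which sparsity excludes a triangle are $(k,\ell)=(1,1)$, and $G$ has too many edges to be the union of two forests.

Finally, the forest in Theorem~\ref{thm:forest} is allowed to depend on $H$. This costs nothing in Theorem~\ref{thm:main} or Conjecture~\ref{conj:KK}. It does mean that we have not reproved the auxiliary decomposition theorems of \cite{CMSW} or the main theorem of \cite{Yancey}, each of which excludes many graphs at once. For the extension of Conjecture~\ref{conj:KK} to finite families of graphs, we refer to \cite{KSW,Yancey}.

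\end{document}
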